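\documentclass[12pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Singularities of CR Functions on Weakly Pseudoconcave Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a generic CR manifold of arbitrary codimension, none of whose
Levi forms is definite. For real analytic $M$ we show that the singular set
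of every CR function is the closure of a union of projected \emph{leaves}.
These are weakly pseudoconcave submanifolds of the conormal bundle along
which the Levi form of $M$ is semidefinite. No rank or nondegeneracy
assumption is made. In the absence of leaves, or of formal leaves if $M$ is
smooth, weak pseudoconcavity is therefore necessary and sufficient for
holomorphic extension to full neighborhoods. When the semidefinite Levi
forms at a point have corank at most one, we obtain a necessary and
sufficient condition at that point. Examples show that leaves need not be
complex, and that trace pseudoconcavity and finite kind alone do not imply
extension.
\end{abstract}

\section{Introduction}

Let $M\subset\C^n$ be a smooth generic CR manifold of CR dimension $m\geq1$
and codimension $d\geq1$. We say that $M$ has \emph{property E} at $p$ if
every CR distribution defined near $p$ extends holomorphically to an ambient
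neighborhood of $p$. Property E fails if some Levi form at $p$ is definite,
and it holds if the Levi forms in all nonzero codirections are indefinite.
This article is about the cases in between.

Altomani, Hill, Nacinovich and Porten \cite{AHNP1} proved extension for trace
pseudoconcave manifolds of kind at most $3$, under a constant rank condition.
They suggested that weak pseudoconcavity and finite type, suitably
understood, should suffice in general. Nacinovich and Porten \cite{NP1}
removed the restriction on the kind. They showed that property E is
equivalent to CR hypoellipticity, and then applied the subelliptic estimates
of \cite{AHNP2}; see \cite{NP2} for later developments. This approach
needs smooth vector fields whose Levi forms add up to zero on a whole open
set. At a point where the Levi form degenerates, all such fields may vanish.
We shall instead describe the singularities that a CR function can have,
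assuming only that no Levi form is definite.

We regard vectors of $\C^n$ as real tangent vectors and write
\[
\Lev\rho(a,b)=\sum\frac{\partial^2\rho}{\partial z_j\partial\bar z_k}
a_j\bar b_k,\qquad \Lev\rho(a)=\Lev\rho(a,a).
\]
The conormal bundle $T^*_M\subset T^*\C^n=\C^{2n}$ consists of the covectors
$\tau=\partial\rho(z)$, where $z\in M$ and $\rho$ is a real function
vanishing on $M$. Let $\Lambda$ be the set of its nonzero elements and
$\pi:\Lambda\to M$ the projection. The Levi form $\cL_\tau$ is the
restriction of $\Lev\rho$ to $H_zM=T_zM\cap JT_zM$. We put
\[
\Lambda^+=\{\tau\in\Lambda:\cL_\tau\geq0\}.
\]
A CR submanifold $O$ of a complex manifold is \emph{weakly pseudoconcave} if
it has positive CR dimension and $\Lev\rho$ is at no point positive definite
on $HO$, for any real function $\rho$ vanishing on $O$. We use this notion for
$M$, and also for submanifolds of $T^*\C^n$.

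A \emph{leaf} of $M$ is a real analytic, weakly pseudoconcave CR submanifold
$O$ of $T^*\C^n$ which is contained in $\Lambda^+$. The simplest leaves are
holomorphic curves in $\Lambda^+$. The complex tangent vectors of a leaf
project to null vectors of $\cL$ (Lemma \ref{kernel}).

For smooth $M$ we need an infinitesimal version. A submanifold $O$ is
\emph{weakly pseudoconcave to infinite order} at $q\in O$ if there are smooth
ambient vector fields $X_1,\ldots,X_r$, not all zero at $q$, with the
following property: for every real $\rho$ vanishing on $O$, the restrictions
to $O$ of $\partial\rho(X_j)$ and of $\sum_j\Lev\rho(X_j)$ are flat at $q$. A
\emph{formal leaf} at $\tau\in\Lambda^+$ is a germ of a smooth submanifold of
$\Lambda$ which is weakly pseudoconcave to infinite order at $\tau$, and
along which $\cL\geq0$ holds up to an error that is flat at $\tau$.

For a CR function $u$, let $\Sing u$ be the closed set of points near which
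$u$ has no holomorphic extension. Our main result is the following.

\begin{theorem}\label{main}
Let $M\subset\C^n$ be a weakly pseudoconcave generic CR manifold, and let $u$
be a continuous CR function on $M$.

{\bf (a)} If $M$ is real analytic, then $\Sing u$ is the closure in $M$ of
the union of the projections of a family of leaves.

{\bf (b)} If $M$ is smooth, the points of $\Sing u$ over which there is a
formal leaf are dense in $\Sing u$.
\end{theorem}

The absence of leaves is thus a finite type condition under which the
expectation of \cite{AHNP1} is correct.

\begin{corollary}\label{finite}
Let $M$ be real analytic without leaves, or smooth without formal leaves.
Then $M$ has property E at every point if and only if it is weakly
pseudoconcave. This applies in particular if $M$ is real analytic, contains no
complex curve, and either is a hypersurface in $\C^3$ or satisfies
$\dim_\R\pi(\Lambda^+)\leq4$.
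\end{corollary}

In the opposite direction, a complex leaf which is tangent to the whole Levi
kernel does carry singularities. This leads to a pointwise characterization.

\begin{theorem}\label{exact}
Let $M$ be smooth and generic, and let $p\in M$. Assume that the number of
positive eigenvalues of $\cL$ is constant in a neighborhood in $\Lambda$ of
each $\tau\in\Lambda^+$ over $p$. Then the following are equivalent.
\begin{itemize}
\item[{\bf (a)}] Property E fails at $p$.
\item[{\bf (b)}] Some $\tau\in\Lambda^+$ over $p$ lies on a complex
submanifold of $\Lambda$ of dimension $\dim_\C\ker\cL_\tau$.
\item[{\bf (c)}] There is a holomorphic function $f$ near $p$ with $f(p)=0$,
$df(p)\neq0$ and $\Re f\leq0$ on $M$.
\end{itemize}
\end{theorem}

The assumption is automatic if $M$ is weakly pseudoconcave and its
semidefinite Levi forms at $p$ have corank at most one. In that case property
E holds at $p$ exactly when no holomorphic curve in $\Lambda$ passes through
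a point of $\Lambda^+$ over $p$. We do not obtain a necessary and sufficient
condition in all cases. A leaf not covered by Theorem \ref{exact} may or may
not carry singularities, even on a homogeneous manifold (Example \ref{hom}).

Propagation of extendability along given complex curves and CR orbits is due
to Hanges and Treves \cite{HT} and Tr\'epreau \cite{T}. In Theorem \ref{main}
the submanifolds are not given, but are produced by the singularity. In this
respect the theorem is a pseudoconcave counterpart of the results of Diederich
and Forn{\ae}ss \cite{DF} and Bedford and Forn{\ae}ss \cite{BF} on real
analytic pseudoconvex boundaries. The idea of passing to a smallest analytic
submanifold comes from \cite{DF}. The transform and the weight we use go back
to \cite{BT1} and \cite{S}, and the microlocal reduction to a hypersurface is
in the spirit of \cite{KS}. Our perturbation arguments are of a kind familiar
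from the theory of local maximum sets \cite{Sl}.

Sections 2--4 contain the proof of Theorem \ref{main}, and Section 5 that of
Theorem \ref{exact}. In Section 6 we prove Corollary \ref{finite} and show
that the method also contains the extension theorem of \cite{NP1}. Section 7
is devoted to examples.

\section{Preliminaries}

We shall use three known facts.
\begin{itemize}
\item[{\bf (A)}] If all continuous CR functions defined near $p$ extend
holomorphically to a neighborhood of $p$, then so do all CR distributions
\cite[Section 2]{AHNP1}.
\item[{\bf (B)}] Let $K$ be a closed set and $X$ a smooth vector field. Assume
that $X\chi\leq0$ at every local maximum point of $\chi|_K$, for all smooth
real $\chi$. Then the forward flow of $X$ preserves $K$ \cite{Bo}, \cite{Br}.
\item[{\bf (C)}] The image of a semialgebraic set under a linear projection is
a finite union of semialgebraic real analytic submanifolds, over each of which
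the projection has a real analytic section. This follows from semialgebraic
choice and Nash stratification \cite{BCR}.
\end{itemize}

\begin{lemma}\label{kernel}
The projection maps $T_\tau\Lambda\cap JT_\tau\Lambda$ injectively into
$\ker\cL_\tau$.
\end{lemma}

{\bf Proof:}
Injectivity holds because the fibers of $T^*_M$ are totally real. Let
$\tau=\partial\rho(z)$, and let $(a,\dot\tau)$ be complex tangent to
$\Lambda$. Then $a\in H_zM$, and for $b\in H_zM$ we have
\[
\dot\tau(b)=\sum\rho_{z_jz_k}a_jb_k+\Lev\rho(b,a).
\]
The same formula holds for $(ia,i\dot\tau)$. Hence $\Lev\rho(b,a)=0$ $\Box$

Fix a point of $M$ and take it as the origin. After a linear change of
coordinates, $M$ is parametrized near $0$ by
\[
z(x,y)=x+i\varphi(x,y),\quad \varphi=(y,g(x,y)),\quad x\in\R^n,\ y\in\R^m,
\]
with $g(0)=0$, $dg(0)=0$. After a dilation, this holds for $|x|,|y|\leq2$,
and $g$ is as small as we wish in ${\cal C}^2$. The slices
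$M_y=\{z(\cdot,y)\}$ are maximally real.

For $\zeta\in\omega=\{|\zeta|<1/10\}\subset\C^n$ and $z\in\C^n$ put
\[
\psi(\zeta,z)=-\tfrac12\Re(\zeta-z)^2
=\tfrac12\big(|\Im(\zeta-z)|^2-|\Re(\zeta-z)|^2\big),
\]
where $w^2=w\cdot w=\sum w_j^2$. The function $\psi(\zeta,z(x,y))$ is strictly
concave in $x$ and strictly convex in $y$. It has a unique critical point
$(x(\zeta),y(\zeta))$, and $|x(\zeta)|,|y(\zeta)|<1/5$. Let $Z(\zeta)\in M$ be
the corresponding point and $\Phi(\zeta)$ the critical value. Then
$\Phi>-1/10$, and
\begin{equation}\label{saddle}
\psi(\zeta,z(x,y(\zeta)))\leq\Phi(\zeta)\leq\psi(\zeta,z(x(\zeta),y)),
\end{equation}
with equality only for $x=x(\zeta)$ and $y=y(\zeta)$, respectively. The
function $\Phi$ is smooth, and it is real analytic if $M$ is.

Put $\tau(\zeta)=\partial\Phi/\partial\zeta=\frac12(Z(\zeta)-\zeta)$. That
$Z(\zeta)$ is critical means that $\tau(\zeta)\cdot dz$ is conormal to $M$ at
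$Z(\zeta)$. The map $\zeta\mapsto(Z(\zeta),\tau(\zeta))$ has the left inverse
$(z,\tau)\mapsto z-2\tau$, and $\dim T_M^*=2n$. Therefore
\begin{equation}\label{linear}
(\zeta,\tau)\longmapsto(\zeta+2\tau,\tau)
\end{equation}
maps the graph of $\partial\Phi$ onto an open piece of $T^*_M$. Since
(\ref{linear}) is a complex linear isomorphism, we may study leaves on this
graph. Its complex tangent space over $\zeta$ projects isomorphically onto
$\ker\Lev\Phi(\zeta)$.

\begin{lemma}\label{levi}
There are injective complex linear maps $v:H_{Z(\zeta)}M\to\C^n$, depending
smoothly on $\zeta\in\omega$, such that
\[
\Lev\Phi(v(a))\leq\cL_{\tau(\zeta)}(a).
\]
If equality holds for some $a$, then $dZ(v(a))=a$.
\end{lemma}

{\bf Proof:}
Fix $\zeta$ and write $\tau=\partial\rho(Z)$, where $\rho$ is a linear
combination of the defining functions given by $g$. Then $\psi(\zeta,\cdot)+\rho$
is critical at $Z$ as a function on $\C^n$. The quadratic term of the Taylor
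expansion of $\psi+\rho$ at $(\zeta,Z)$ is
\[
Q(v,w)=-\tfrac12\Re(v-w)^2+\Re B(w,w)+\Lev\rho(w),
\]
where $B$ is the symmetric bilinear form $(\rho_{z_jz_k})$. Hence the
quadratic term $\Phi_2(v)$ of $\Phi$ at $\zeta$ is the critical value of
$Q(v,\cdot)$ on $T_ZM$. It is taken at $w=dZ(v)$.

Let $T=T_ZM_{y(\zeta)}$. The form $Q(0,\cdot)$ is negative definite on $T$ and
positive definite on a complement of $T$ in $T_ZM$. So
\[
\Phi_2(v)\leq\max_{x\in T}Q(v,a+x)\qquad\mbox{for all }a\in T_ZM,
\]
with equality only if the maximum is taken at the critical point. For
$a\in H_ZM$ define $v(a)$ by
\[
(v(a)-a)\cdot x=-2B(a,x)-2\Lev\rho(a,x)\qquad\mbox{for all }x\in T.
\]
As $T$ is maximally real, this determines $v(a)$, and $v$ is complex linear.
It is injective because $B$ and $\Lev\rho$ are small. For $v=v(a)$ the maximum
is taken at $x=0$, so $\Phi_2(v(a))\leq Q(v(a),a)$. Replace $a$ by $e^{is}a$
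and average over $s$. The pluriharmonic terms drop out, and we obtain the
asserted inequality. If it is an equality, then $\Phi_2(v(a))=Q(v(a),a)$, and
$a$ is the critical point $\Box$

\section{Proof plan for Theorem \ref{main}}

The proof rests on two propositions, which are proved in the next section.

{\bf Step 1:} The singularities of $u$ are encoded by the set where a
plurisubharmonic function touches $\Phi$ from below. This step does not use
pseudoconcavity.

\begin{proposition}\label{contact}
Let $u$ be a continuous CR function on $M$. There is a function $h\leq\Phi$ on
$\omega$, plurisubharmonic or identically $-\infty$, whose contact set
$K=\{h=\Phi\}$ has the following properties.

{\bf (a)} If $\zeta\in K$ and $\tau(\zeta)\neq0$, then $Z(\zeta)\in\Sing u$.

{\bf (b)} If $0\in\Sing u$, there is $\zeta\in K$ with $Z(\zeta)=0$ and
$\tau(\zeta)\neq0$.
\end{proposition}

The set $K$ is closed in $\omega$, because $\Phi-h$ is nonnegative and lower
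semicontinuous. On $K$ we have $\Lev\Phi\geq0$, and hence $\cL_\tau\geq0$ by
Lemma \ref{levi}.

{\bf Step 2:} Contact sets contain leaves.

\begin{proposition}\label{leaves}
Let $\Phi$ be a smooth real function on a ball in $\C^n$ such that $\Lev\Phi$
is nowhere positive definite. Let $h\leq\Phi$ be plurisubharmonic, and assume
that $K=\{h=\Phi\}$ is not empty.

{\bf (a)} If $\Phi$ is real analytic, $K$ contains a real analytic submanifold
over which the graph of $\partial\Phi$ is a weakly pseudoconcave CR
submanifold of $\C^{2n}$.

{\bf (b)} In general, there are $\zeta_0\in K$ and a smooth submanifold
$S\ni\zeta_0$ such that the graph of $\partial\Phi$ over $S$ is weakly
pseudoconcave to infinite order at the point over $\zeta_0$. Moreover
$\Lev\Phi\geq0$ on $S$, up to an error that is flat at $\zeta_0$.
\end{proposition}

To deduce Theorem \ref{main}, take a point of $\Sing u$ as the origin and let
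$\zeta\in K$ be given by Proposition \ref{contact}(b). As $M$ is weakly
pseudoconcave, Lemma \ref{levi} shows that $\Lev\Phi$ is nowhere positive
definite. Apply Proposition \ref{leaves} on an arbitrarily small ball around
$\zeta$, on which $\tau\neq0$. By (\ref{linear}) and Lemma \ref{levi} we obtain
a leaf, respectively a formal leaf. The projection of the leaf, respectively
the base point of the formal leaf, is arbitrarily close to the origin. It lies
in $\Sing u$ by Proposition \ref{contact}(a). Since $\Sing u$ is closed, the
theorem follows.

\section{Contact sets}

{\bf Proof of Proposition \ref{contact}:}
Choose $\beta\in{\cal C}^\infty_0(\{|x|<2\})$ with $\beta=1$ for $|x|\leq1$, and
consider the entire functions
\[
F^y_\lambda(\zeta)=\Big(\frac\lambda{2\pi}\Big)^{n/2}\int_{M_y}
e^{-\lambda(\zeta-z)^2/2}\,\beta(x)\,u(z)\,dz_1\wedge\ldots\wedge dz_n,
\qquad F_\lambda=F^0_\lambda .
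\]
Since $u$ is CR, Stokes' theorem expresses $F^y_\lambda-F_\lambda$ as an
integral over a set on which $|x|\geq1$. For $\zeta\in\omega$ and
$|y|\leq1/5$ we have $\psi<-1/3$ on that set, so
\begin{equation}\label{stokes}
|F^y_\lambda-F_\lambda|\leq Ce^{-\lambda/4}\quad\mbox{on }\omega,
\qquad\lambda\geq1.
\end{equation}
The Baouendi--Treves approximation theorem \cite{BT1} states that
$F_\lambda\to u$ on $M$ near $0$. Taking $y=y(\zeta)$ in (\ref{stokes}) and
using (\ref{saddle}), we get $|F_\lambda|\leq C\lambda^{n/2}e^{\lambda\Phi}$.
Let $h_l$ be the upper semicontinuous regularization of
$\sup_{\lambda\geq l}\lambda^{-1}\log|F_\lambda|$. The $h_l$ decrease to a
function $h\leq\Phi$ which is plurisubharmonic or identically $-\infty$.

(a) Suppose that $\tau(\zeta_0)\neq0$ and that $u$ is holomorphic near
$Z_0=Z(\zeta_0)$. On $M_{y(\zeta_0)}$ the function $\psi(\zeta_0,\cdot)$
attains its maximum $\Phi(\zeta_0)$ only at $Z_0$, and its ambient
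differential at $Z_0$ is not zero. Push this contour slightly, near $Z_0$, in
a direction in which $\psi(\zeta_0,\cdot)$ decreases. The integral does not
change, and on the new contour $\psi(\zeta,\cdot)\leq\Phi(\zeta_0)-\delta$ for
some $\delta>0$ and all $\zeta$ near $\zeta_0$. With (\ref{stokes}) this gives
$h(\zeta_0)<\Phi(\zeta_0)$.

(b) Assume that there is no such $\zeta$. Let $r=1/20$ and $\eta\in\R^n$,
$|\eta|=r$. The concave function $x\mapsto\psi(i\eta,z(x,0))$ is critical at
$x=0$, with value $r^2/2$. By (\ref{saddle}), $\Phi(i\eta)\leq r^2/2$, with
equality only if $Z(i\eta)=0$. In that case $\tau(i\eta)\neq0$, so
$i\eta\notin K$. Thus $h(i\eta)<r^2/2$ in all cases. By compactness there are
a ball $B\subset\C^n$ around $0$ and $l\geq1$ such that
\[
|F_\lambda(z+i\eta)|\leq e^{\lambda r^2/2}\qquad\mbox{for }z\in B,\ |\eta|=r,\
\lambda\geq l.
\]
Put $G_t=F_{1/t}$. Then $\partial_tG=\frac12\Delta G$, where
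$\Delta=\sum\partial^2/\partial\zeta_j^2$. For fixed $z$, the functions
$G_t(z+i\eta)$ and $t^{-n/2}e^{|\eta|^2/2t}$ both solve
$\partial_t+\frac12\Delta_\eta=0$. Apply the parabolic maximum principle on
$|\eta|\leq r$, with $t$ decreasing from $1/l$. It bounds the first function
by a constant multiple of the second, uniformly in $z\in B$. At $\eta=0$ we
obtain $|G_t|\leq Ct^{-n/2}$ on $B$.

By Cauchy's estimates, $\partial_t^nG=2^{-n}\Delta^nG=O(t^{-n/2})$ on a smaller
ball. Integrating $n$ times in $t$, we see that $G_t$ stays bounded there as
$t\to0$. A subsequence converges to a holomorphic extension of $u$, so
$0\notin\Sing u$ $\Box$

In the next two lemmas, $\Phi$ is smooth, $h\leq\Phi$ is plurisubharmonic, and
$K=\{h=\Phi\}$. Let $S$ be a smooth submanifold containing $K$, with
independent defining functions $\rho_i$. We allow $S$ to be open. Both lemmas
use the following observation.

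\begin{itemize}
\item[$(*)$] Let $\chi$ be smooth and have a strict maximum on
$K\cap\overline B$ at the center $\zeta_0\in K$ of a small ball $B$. Then the
minimum points $\zeta_\eps$ of $\Phi-h-\eps\chi$, on $\overline B$ or on
$S\cap\overline B$, tend to $\zeta_0$ as $\eps\downarrow0$.
\end{itemize}
Indeed, comparison with the value at $\zeta_0$ gives
$0\leq(\Phi-h)(\zeta_\eps)\leq\eps(\chi(\zeta_\eps)-\chi(\zeta_0))$. So every
limit point lies in $K$ and satisfies $\chi\geq\chi(\zeta_0)$.

We call vectors $a_1,\ldots,a_n\in\C^n$ \emph{balanced} at $\zeta\in S$ if
$\sum|a_j|^2=1$ and if, at $\zeta$,
\begin{equation}\label{bal}
\begin{gathered}
\Lev\Phi\geq0,\qquad \partial\rho_i(a_j)=0,\qquad\sum_j\Lev\rho_i(a_j)=0,\\
\sum_j\Lev\Phi(a_j)=0,\qquad\sum_j\Lev(D_\nu\Phi)(a_j)=0
\end{gathered}
\end{equation}
for all $i$ and all real directional derivatives $D_\nu$, $\nu\in\C^n$.

\begin{lemma}\label{balanced}
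If $\Lev\Phi$ is nowhere positive definite, there are balanced vectors at every
point $\zeta_0\in K$.
\end{lemma}

{\bf Proof:}
Consider the real vector space of Hermitian forms on $H_{\zeta_0}S$ spanned by
$\Lev\Phi$, the $\Lev\rho_i$ and the $\Lev(D_\nu\Phi)$. If there are no
balanced vectors, no nonzero semipositive tensor $\sum a_j\otimes\bar a_j$
annihilates this space. By separation of convex cones, the space contains a
positive definite form
\[
c\Lev\Phi+\sum c_i\Lev\rho_i+\Lev(D_\nu\Phi).
\]
Put $\chi=\sum c_i\rho_i+C\sum\rho_i^2-\delta|\zeta-\zeta_0|^2$. If $C$ is large
and $\delta>0$ is small, the form
\[
Q=\big(c\Lev\Phi+\Lev\chi+\Lev(D_\nu\Phi)\big)(\zeta_0)
\]
is positive definite on all of $\C^n$. Moreover $\chi|_K$ has a strict maximum
at $\zeta_0$. Let $\zeta_\eps$ be the minimum points on $\overline B$ in $(*)$.
At $\zeta_\eps$ the function $\Phi-\eps\chi$, plus a constant, touches $h$ from
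above. Hence $\Lev\Phi(\zeta_\eps)\geq\eps\Lev\chi(\zeta_\eps)$. Add
$c\eps\Lev\Phi(\zeta_\eps)$ to both sides and divide by $1+c\eps$ to obtain
\[
\Lev\Phi(\zeta_\eps)\geq\eps\,(c\Lev\Phi+\Lev\chi)(\zeta_0)+o(\eps).
\]
By Taylor's formula, $\Lev\Phi(\zeta_\eps+\eps\nu)\geq\eps Q+o(\eps)$. This is
positive definite for small $\eps$, a contradiction $\Box$

\begin{lemma}\label{flow}
Let $X_1,\ldots,X_r$ be smooth vector fields on $S$ with
$\partial\rho_i(X_j)=0$, and put $P\chi=\sum_j\Lev\chi(X_j)$. Assume that
$P\rho_i=0$ and $P\Phi\leq0$ on $S$. Then $P\chi\leq0$ at every local maximum
point of $\chi|_K$, for all smooth real $\chi$. Moreover, the flows of
$\pm X_j$ and $\pm JX_j$ preserve $K$.
\end{lemma}

{\bf Proof:}
We use a penalization as in \cite{HL}. Let $\zeta_0$ be a local maximum point
of $\chi|_K$. Subtracting $\delta|\zeta-\zeta_0|^2$ and letting $\delta\to0$ at
the end, we may assume that the maximum is strict. Extend the $X_j$ smoothly
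off $S$ and put $R=\sum\rho_i^2$. Then
\[
PR=2\sum|\partial\rho_i(X_j)|^2+2\sum\rho_iP\rho_i=O(R).
\]
Fix a small $\eps>0$. Let $\mu_N$ be the minimum of $\Phi-h-\eps\chi+NR$ on
$\overline B$, attained at $\zeta^N$. The $\mu_N$ are increasing and bounded,
and $\mu_N\geq\mu_{N/2}+\frac N2R(\zeta^N)$. Hence $NR(\zeta^N)\to0$, and a
subsequence of the $\zeta^N$ converges to a minimum point $\zeta_\eps$ on
$S\cap\overline B$. By $(*)$ this point lies in the interior of $B$. Thus
$\Lev(\Phi-\eps\chi+NR)\geq0$ at $\zeta^N$ for large $N$ in the subsequence.
Summing over the $X_j$ and passing to the limit gives
$\eps P\chi(\zeta_\eps)\leq P\Phi(\zeta_\eps)\leq0$. Letting $\eps\to0$ proves
the first claim.

Normalize $\chi(\zeta_0)=0$. For every $C>0$, the function $\chi+C\chi^2$ also
has a local maximum on $K$ at $\zeta_0$. So
$P\chi+2C\sum|\partial\chi(X_j)|^2\leq0$ at $\zeta_0$ for all $C$. Therefore
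$X_j\chi=(JX_j)\chi=0$ there, and {\bf (B)} gives the second claim $\Box$

{\bf Proof of Proposition \ref{leaves}:}
We work in the real analytic category for (a), and in the smooth category for
(b). Among all submanifolds which contain $K$ near some point of $K$, choose
one of least dimension, and call it $S$. Shrink the ambient open set so that
$K\subset S$. If a function on an open piece of $S$ vanishes on $K$, so does
its differential. Otherwise its real or imaginary part would define a smaller
submanifold containing $K$ near some point. By induction:
\begin{itemize}
\item[$(**)$] A function on an open piece of $S$ which vanishes on $K$ is flat
at every point of $K$. In case (a) it vanishes identically near these points.
\end{itemize}

\emph{A field of balanced vectors.} Let $D(\zeta)\in\R^N$ be the list of the
coefficients of $\partial\rho_i$, $\Lev\rho_i$, $\Lev\Phi$ and
$\Lev(D_\nu\Phi)$ at $\zeta\in S$, with $\nu$ running through a real basis.
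Being balanced is a semialgebraic condition on $(D,a_1,\ldots,a_n)$. By Lemma
\ref{balanced} and {\bf (C)}, the set $D(K)$ is covered by finitely many real
analytic submanifolds, over each of which balanced vectors can be chosen
analytically. The preimages of these submanifolds are locally closed. So one of
the submanifolds, say $T$, contains the image of a nonempty relatively open
subset of $K$. After shrinking we have $D(K)\subset T$.

Compose $D$ with a local analytic retraction $\sigma$ onto $T$, and then with
the chosen section. This yields fields $X_1,\ldots,X_n$ along $S$ which are
balanced at the points of $K$. By $(**)$, the map $D-\sigma\circ D$ is flat on
$K$. In particular $\Lev\Phi\geq0$ on $S$ up to a flat error. In case (a) we
have $D=\sigma\circ D$ after shrinking, so the $X_j$ are balanced at all points
of $S$.

\emph{Lifting to the graph.} Let $O_S$ be the graph of $\partial\Phi$ over $S$.
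It is defined by the functions $\rho_i(\zeta)$ and
$\Re\big(\nu\cdot(\tau-\partial\Phi/\partial\zeta)\big)$, $\nu\in\C^n$. Put
\[
\hat X_j=\big(X_j,(\Phi_{\zeta_k\zeta_l})X_j\big).
\]
Where the $X_j$ are balanced, they lie in $HS\cap\ker\Lev\Phi$, so the
$\hat X_j$ are complex tangent to $O_S$. The Levi forms of the defining
functions are $\Lev\rho_i$ and $-\frac12\Lev(D_\nu\Phi)$. So at such points
(\ref{bal}) gives
\begin{equation}\label{lift}
\partial\rho(\hat X_j)=0,\qquad\sum_j\Lev\rho(\hat X_j)=0
\end{equation}
for every real $\rho$ vanishing on $O_S$. This holds over $K$, and hence to
infinite order by $(**)$. Part (b) is proved.

\emph{A submanifold inside $K$.} From now on everything is real analytic, and
Lemma \ref{flow} applies to the $X_j$. A direct computation gives
\begin{equation}\label{drift}
4P=\sum_j\big(X_j^2+(JX_j)^2\big)+X_0,\qquad X_0=\sum_jJ[X_j,JX_j].
\end{equation}
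The field $X_0$ is tangent to $S$, because $P\rho_i=0$. We claim that its
forward flow also preserves $K$; compare \cite{H}.

The Lie algebra generated by the $X_j$ and $JX_j$, $j\geq1$, has maximal rank
outside the zero set of a nontrivial analytic function. By $(**)$ we may move
to a point of $K$ near which this rank is constant. Choose Frobenius
coordinates $(s,t)$ on $S$, in which the integral manifolds are
$t=\mbox{const}$. By Lemma \ref{flow}, $K$ is locally a union of such
manifolds. Let $\chi|_K$ have a local maximum at $(s_1,t_1)$. Then
$\partial_s\chi=0$ at this point, and $\tilde\chi(s,t)=\chi(s_1,t)$ has a local
maximum on $K$ there as well. At $(s_1,t_1)$ we obtain
\[
X_0\chi=X_0\tilde\chi=4P\tilde\chi\leq0 .
\]
The claim now follows from {\bf (B)}.

We conclude with Krener's argument \cite{K}. Let $V$ be a real analytic
submanifold of largest dimension contained in the piece of $K$ under
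consideration. If one of the fields $X_0$, $X_j$, $JX_j$ were not tangent to
$V$, its forward flow would sweep out a submanifold of $K$ of larger dimension.
So all of them are tangent to $V$. By (\ref{drift}), $P\rho=0$ on $V$ whenever
$\rho$ vanishes on $V$. Hence the $X_j$ are balanced with respect to $V$ as
well, and (\ref{lift}) holds for the graph $O_V$. On a nonempty open subset,
the complex tangent spaces of $O_V$ have constant dimension. This subset is a
weakly pseudoconcave CR submanifold by (\ref{lift}) $\Box$

This completes the proof of Theorem \ref{main}.

\section{Leaves tangent to the whole Levi kernel}

{\bf Proof of Theorem \ref{exact}:}
(a)$\Rightarrow$(b). Let $p=0$. By {\bf (A)}, some continuous CR function is
singular at $0$. Let $\zeta_0\in K$ be given by Proposition \ref{contact}(b),
and let $k$ be the corank of $\cL_{\tau(\zeta_0)}\geq0$. By Lemma \ref{kernel},
the semipositive form $\Lev\Phi(\zeta_0)$ has corank at most $k$. By assumption
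and Lemma \ref{levi}, $\Lev\Phi$ is nonpositive on some $k$-dimensional
subspace at all nearby points. So near $\zeta_0$ its $k$ lowest eigenvalues are
nonpositive and the others are positive. The eigenvectors for the $k$ lowest
eigenvalues span a smooth complex vector bundle $N$. We have $\Lev\Phi\leq0$ on
$N$, and $N=\ker\Lev\Phi$ at the points of $K$.

By Lemma \ref{flow}, applied with $S$ open, the flows of all sections of $N$
preserve $K$. Let $X,Y$ be sections of $N$, let $W$ be any vector field, and
put $\gamma=i\partial\bar\partial\Phi$. The function $\Lev\Phi(X)$ is
nonpositive and vanishes on $K$, so its differential vanishes on $K$. By
polarization, $W\gamma(X,Y)=0$ on $K$. The functions $\gamma(X,W)$ and
$\gamma(Y,W)$ vanish on $K$, and by flow invariance so do their derivatives
along $Y$ and $X$. On $K$, the identity $d\gamma(X,Y,W)=0$ therefore reduces to
$\gamma([X,Y],W)=0$. Thus $[X,Y]\in N$ at the points of $K$.

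The orbit of $N$ through $\zeta_0$ is an immersed submanifold \cite{Su}
contained in $K$, and $N$ is involutive on it. So $N$ has an integral manifold
$V\subset K$ through $\zeta_0$. It is complex of dimension $k$, and
$\partial\Phi$ is holomorphic on $V$ because $TV=\ker\Lev\Phi$. The image under
(\ref{linear}) of the graph over $V$ is the required submanifold.

(b)$\Rightarrow$(c). By Lemma \ref{kernel}, the submanifold is locally a
holomorphic section of $\Lambda$ over a complex submanifold $V\subset M$ with
$T_pV=\ker\cL_\tau$. Choose holomorphic coordinates $(t,s)$ centered at $p$
with $V=\{s=0\}$. The section annihilates $TV\subset HM$, so it has the form
$\sum c_j(t)\,ds_j$. Put
\[
f=\sum c_j(t)s_j+q(s),
\]
where $q$ is a holomorphic quadratic form. The function $\Re f|_M$ vanishes on
$V$, together with its differential. Its quadratic term at $p$ is thus a form
on $T_pM/T_pV$. After a linear change of $s=(s',s'')$, this quotient is
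$\{\Im s''=0\}$.

Write $\tau=\partial\rho(p)$. On $M$ we have $2\Re f=2\Re f-\rho$, and the
right-hand side is critical at $p$ in $\C^n$. Hence the Hermitian part of the
quadratic term of $2\Re f|_M$ on $\{s''=0\}$ is $-\cL_\tau$, which is negative
definite there. Choose $q=q_0(s')-Cs''\cdot s''$, where $q_0$ cancels the
pluriharmonic part on $\{s''=0\}$ and $C$ is large. Then the quadratic term is
negative definite on $T_pM/T_pV$. Consequently $\Re f\leq-c|s|^2$ on $M$ near
$p$, for some $c>0$.

(c)$\Rightarrow$(a). The function $\exp(-(-f)^{-1/3})$ is smooth and CR on $M$.
It is flat at $p$ without vanishing identically near $p$, so it has no
holomorphic extension $\Box$

The last two implications do not use the assumption on the number of positive
eigenvalues.

\section{Applications}

{\bf Proof of Corollary \ref{finite}:}
If $M$ is weakly pseudoconcave, apply Theorem \ref{main} on arbitrary open
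subsets of $M$, and then {\bf (A)}. If it is not, condition (b) of Theorem
\ref{exact} holds at some point with a zero-dimensional submanifold, and
property E fails there.

For the last assertion, let $O$ be a leaf. After passing to an open piece,
$\pi|_O$ has constant rank and $V=\pi(O)\subset\pi(\Lambda^+)$ is a CR
submanifold. By Lemma \ref{kernel}, $\pi$ maps $HO$ injectively into
$HV\cap\ker\cL$. Pulling back functions that vanish on $V$, we see that $V$ is
weakly pseudoconcave. If $\dim V\leq4$, then $V$ is either a complex surface or
Levi flat of CR dimension one. If $M$ is a hypersurface in $\C^3$ and
$\dim V=5$, then $M$ is Levi degenerate on an open set, and it carries a Levi
foliation where the rank is constant. In each case $M$ contains a complex
curve $\Box$

For real algebraic $M$, the existence of leaves can be tested in finitely many
steps. Stratify the semialgebraic set $\Lambda^+$ by real analytic CR
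submanifolds, and keep only those points at which their stratum is weakly
pseudoconcave. If these points fill an open piece of a stratum, we have found a
leaf. Otherwise they form a semialgebraic set of smaller dimension, which still
contains an open piece of every leaf, and we repeat the procedure.

Not all leaves have to be examined. Following \cite{AHNP2}, let $\Theta$ be the
sheaf of sections $X$ of $HM$ for which there are local sections
$X_1,\ldots,X_r$ of $HM$ with
\[
\cL_\tau(X)+\sum\cL_\tau(X_j)=0\qquad\mbox{for all }\tau .
\]
Let $\cT$ be the smallest sheaf of modules of vector fields which contains the
sections of $HM$ and is stable under brackets with $\Theta$.

\begin{proposition}\label{theta}
For every $\zeta$ in the set $K$ of Proposition \ref{contact}, the covector
$\tau(\zeta)$ annihilates $\cT$. In particular, the leaves in Theorem
\ref{main}(a) can be chosen in the annihilator of $\cT$.
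\end{proposition}

{\bf Proof:}
For $X\in\Theta$, Lemma \ref{levi} gives
$\Lev\Phi(v(X))+\sum\Lev\Phi(v(X_j))\leq0$ on an open set. By Lemma \ref{flow},
the flow of $v(X)$ preserves $K$. On $K$ we have $\cL_\tau\geq0$, so
$0\leq\Lev\Phi(v(X))\leq\cL_\tau(X)=0$. Hence $v(X)\in\ker\Lev\Phi$ and
$dZ(v(X))=X$ on $K$.

The form $\alpha=\tau\cdot dZ=\partial\Phi+d(\tau\cdot\tau)$ satisfies
$d\alpha=\bar\partial\partial\Phi$. Let $Y$ be a vector field on $M$ with
$\tau(Y)=0$ on $K$. Lift $X$ and $Y$ through the submersion $Z$ to fields
$\tilde X$ and $\tilde Y$, in such a way that $\tilde X=v(X)$ at a given point
of $K$. At this point
\[
0=d\alpha(\tilde X,\tilde Y)=\tilde X(\tau(Y))-\tilde Y(\tau(X))-\tau([X,Y]).
\]
The first term on the right vanishes by flow invariance, and the second
because $\tau(X)\equiv0$. So $\tau([X,Y])=0$ on $K$, and the claim follows by
induction $\Box$

If $\cT$ spans $T_pM$, Propositions \ref{theta} and \ref{contact}(b) give
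property E at $p$. This is the extension theorem of \cite{NP1}, which contains
that of \cite{AHNP1}. The proof above uses no subelliptic estimate.

The condition on $\cT$ fails already for $\Im w=|z_1|^4-|z_2|^4$ in $\C^3$.
There all sections of $\Theta$ vanish at $0$, so $\cT$ spans only $H_0M$. But
this hypersurface has no leaves. The Levi form is semidefinite only where
$z_1z_2=0$, and none of the three obvious strata of this set has a nonzero
complex tangent vector in the Levi kernel.

Finally, property E is the hypothesis of the Siegel-type theorems of
\cite{HN}. Let $M$ be a compact connected weakly pseudoconcave CR manifold
which locally satisfies the assumption of Corollary \ref{finite}. Then its
field of CR meromorphic functions has transcendence degree at most $m+d$.

\section{Examples}

\begin{example}\rm
Trace pseudoconcavity means that every Levi form is indefinite or zero.
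Together with finite kind, it does not imply extension. Consider the compact
real algebraic hypersurface
\[
M=\big\{(x,w)\in\P^2\times\C:\ |w|^2+4|x_0|^4/|x|^4=1\big\}.
\]
Along $x_0=0$ its Levi form vanishes and its kind is $4$. In the chart
$x=(1:y)$ it is defined by $|w|^2+\phi(r)=1$, where $r=|y|^2$ and
$\phi(r)=4(1+r)^{-2}$. On $M$ we have $r\geq1$. The direction orthogonal to $y$
is complex tangent, and the Levi form is negative on it because $\phi'<0$.
Since
\[
\phi'+r\phi''=8(2r-1)(1+r)^{-4}>0,
\]
the complex Hessian is positive definite on the plane spanned by the radial
direction and the $w$-axis. So the Levi form is indefinite for $x_0\neq0$.

Nevertheless $|w|$ attains its maximum on the lines $\{x_0=0\}\times\{w_0\}$,
$|w_0|=1$. These lines are projections of leaves, and property E fails along
them. The entire functions of $w$ generate a field of infinite transcendence
degree. Thus the constant rank condition of \cite{AHNP1} cannot be dropped in
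kind $4$, either for extension or for its global consequences.
\end{example}

\begin{example}\rm
Leaves cannot be replaced by complex curves in Theorem \ref{main}. For
$z\in\C^2$ put
$Q(z)=(|z_1|^2-|z_2|^2,\,2\Re z_1\bar z_2,\,2\Im z_1\bar z_2)$, and let
\[
M=\{(z,s,w)\in\C^2\times\C^3\times\C:\ \Re w+|\Im s-Q(z)|^2=0\}.
\]
Lift the basis $e_1,e_2$ of $\C^2$ to vectors annihilated by $dw$ and by
$\partial(\Im s-Q)$. They are complex tangent to $M$, and the values of the
Levi form on them add up to zero because $Q(e_1)+Q(e_2)=0$. So $M$ is weakly
pseudoconcave. The singular set of $\sqrt{-w}$ is the quadric
$\{w=0,\ \Im s=Q(z)\}$. It contains no complex curve, since $|Q(z)|=|z|^2$.
\end{example}

\begin{example}\label{hom}\rm
For $k=3,4$, let ${\cal P}_k$ be the space of real polynomials in $x,y$ of
weighted degree at most $k$, where $x$ has weight $k/2$ and $y$ has weight $1$.
The submanifold
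\[
F_k=\big\{a(x-q(y))^2+c(y-b)^k:\ a,c>0,\ b\in\R,\ \deg q\leq k/2\big\}
\]
is an orbit of the substitutions
$(x,y)\mapsto(\alpha x+q(y),\beta y+\gamma)$, $\alpha,\beta>0$, which act
linearly on ${\cal P}_k$. Hence the tube $M_k={\cal P}_k+iF_k$ is a homogeneous
CR manifold of codimension $k-1$.

At $p_0=x^2+y^k$ the conormals of $F_k$ are the combinations
$\sum_{j\leq k-2}\lambda_j\ell_j$, where $\ell_j$ takes the coefficient of
$y^j$. Write $q=\sum q_jy^j$. The quadratic terms of these functionals on $F_k$
are
\[
\begin{array}{ll}
\lambda_0q_0^2+\lambda_1(2q_0q_1+3b^2)&(k=3),\\[2pt]
\lambda_0q_0^2+2\lambda_1q_0q_1+\lambda_2(q_1^2+2q_0q_2+6b^2)&(k=4).
\end{array}
\]
Up to a constant factor they give the Levi forms. In both cases only the
multiples of $\ell_0$ are semidefinite, and they have rank at most one. The
complex line through $ip_0$ in the direction $x^2$, with the constant conormal
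given by $\ell_0$, yields a leaf.

On $F_k$ we have $\ell_0=aq_0^2+c(-b)^k$. For $k=4$ this is nonnegative, so
$M_4$ does not have property E. For $k=3$, no nonzero linear functional has a
local extremum on $F_3$ at $p_0$. For a real analytic tube this implies
property E, by the theorem of Baouendi and Treves \cite{BT2}. So leaves of both
kinds occur among homogeneous manifolds.
\end{example}

\begin{thebibliography}{AHNP2}

\bibitem[AHNP1]{AHNP1}
{\sc Altomani, A., Hill, C.~D., Nacinovich, M., Porten, E.}:
{\sl Holomorphic extension from weakly pseudoconcave CR manifolds}.
arXiv:0903.5318.

\bibitem[AHNP2]{AHNP2}
{\sc Altomani, A., Hill, C.~D., Nacinovich, M., Porten, E.}:
{\sl Complex vector fields and hypoelliptic partial differential operators}.
Ann.~Inst.~Fourier {\bf 60} (2010), 987--1034.

\bibitem[BT1]{BT1}
{\sc Baouendi, M.~S., Treves, F.}:
{\sl A property of the functions and distributions annihilated by a locally
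integrable system of complex vector fields}.
Ann.~Math.~{\bf 113} (1981), 387--421.

\bibitem[BT2]{BT2}
{\sc Baouendi, M.~S., Treves, F.}:
{\sl A microlocal version of Bochner's tube theorem}.
Indiana Univ.~Math.~J.~{\bf 31} (1982), 885--895.

\bibitem[BF]{BF}
{\sc Bedford, E., Forn{\ae}ss, J.~E.}:
{\sl Local extension of CR functions from weakly pseudoconvex boundaries}.
Michigan Math.~J.~{\bf 25} (1978), 259--262.

\bibitem[BCR]{BCR}
{\sc Bochnak, J., Coste, M., Roy, M.-F.}:
{\sl Real Algebraic Geometry}. Springer 1998.

\bibitem[Bo]{Bo}
{\sc Bony, J.-M.}:
{\sl Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme
de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}.
Ann.~Inst.~Fourier {\bf 19} (1969), 277--304.

\bibitem[Br]{Br}
{\sc Brezis, H.}:
{\sl On a characterization of flow-invariant sets}.
Comm.~Pure Appl.~Math.~{\bf 23} (1970), 261--263.

\bibitem[DF]{DF}
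{\sc Diederich, K., Forn{\ae}ss, J.~E.}:
{\sl Pseudoconvex domains with real-analytic boundary}.
Ann.~Math.~{\bf 107} (1978), 371--384.

\bibitem[HT]{HT}
{\sc Hanges, N., Treves, F.}:
{\sl Propagation of holomorphic extendability of CR functions}.
Math.~Ann.~{\bf 263} (1983), 157--177.

\bibitem[HL]{HL}
{\sc Harvey, F.~R., Lawson, H.~B.}:
{\sl The restriction theorem for fully nonlinear subequations}.
Ann.~Inst.~Fourier {\bf 64} (2014), 217--265.

\bibitem[H]{H}
{\sc Hill, C.~D.}:
{\sl A sharp maximum principle for degenerate elliptic-parabolic equations}.
Indiana Univ.~Math.~J.~{\bf 20} (1970), 213--229.

\bibitem[HN]{HN}
{\sc Hill, C.~D., Nacinovich, M.}:
{\sl Fields of CR meromorphic functions}.
Rend.~Sem.~Mat.~Univ.~Padova {\bf 111} (2004), 179--204.

\bibitem[KS]{KS}
{\sc Kashiwara, M., Schapira, P.}:
{\sl A vanishing theorem for a class of systems with simple characteristics}.
Invent.~Math.~{\bf 82} (1985), 579--592.

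\bibitem[K]{K}
{\sc Krener, A.~J.}:
{\sl A generalization of Chow's theorem and the bang-bang theorem to nonlinear
control problems}.
SIAM J.~Control {\bf 12} (1974), 43--52.

\bibitem[NP1]{NP1}
{\sc Nacinovich, M., Porten, E.}:
{\sl ${\cal C}^\infty$-hypoellipticity and extension of CR functions}.
Ann.~Sc.~Norm.~Super.~Pisa Cl.~Sci.~(5) {\bf 14} (2015), 677--703.

\bibitem[NP2]{NP2}
{\sc Nacinovich, M., Porten, E.}:
{\sl Locally approximable CR functions, a sharp maximum modulus principle and
holomorphic extension}. arXiv:2402.19057.

\bibitem[S]{S}
{\sc Sj\"ostrand, J.}:
{\sl The FBI transform for CR submanifolds of $\C^n$}.
Pr\'epublications Math\'ematiques Orsay 1982.

\bibitem[Sl]{Sl}
{\sc S{\l}odkowski, Z.}:
{\sl Local maximum property and $q$-plurisubharmonic functions in uniform
algebras}.
J.~Math.~Anal.~Appl.~{\bf 115} (1986), 105--130.

\bibitem[Su]{Su}
{\sc Sussmann, H.~J.}:
{\sl Orbits of families of vector fields and integrability of distributions}.
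Trans.~Amer.~Math.~Soc.~{\bf 180} (1973), 171--188.

\bibitem[T]{T}
{\sc Tr\'epreau, J.-M.}:
{\sl Sur la propagation des singularit\'es dans les vari\'et\'es CR}.
Bull.~Soc.~Math.~Fr.~{\bf 118} (1990), 403--450.

\end{thebibliography}
\end{document}
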